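\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ds}{\dot{s}}
\newcommand{\de}{\dot{e}}
\newcommand{\df}{\dot{f}}
\newcommand{\dB}{\dot{B}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\dhB}{\dot{\widehat{B}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ui}{\underline{i}}
\newcommand{\uj}{\underline{j}}
\newcommand{\sq}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

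\title{Multicrystals of binary matrices by sliding a cylindric shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerber and Lecouvey showed that several families of binary matrices carry
commuting crystal structures, with decompositions of Cauchy type.
We give a short proof of these decompositions.
The main case is the tricrystal of the affine Fock space, whose vertices we view as
binary matrices on a cylinder.
There, commutation reduces to an inspection of $2\times2$ matrices, and a monotonicity argument
shows that every doubly highest weight vertex is obtained by sliding a cylindric shape
along the boundary of a Young diagram.
The bicrystals of infinite rank classical type are deduced directly from crystals of finite type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The crystal of an integrable module is a coloured oriented graph whose connected
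components correspond to the irreducible summands.
When two algebras act on the same space and commute, one hopes for two commuting
crystals on the same set.
The basic instance is the set of $n\times\ell$ binary matrices.
It carries an $A_{n-1}$-crystal, which moves the entries $1$ vertically, and an
$A_{\ell-1}$-crystal, which moves them horizontally.
The components of this bicrystal match the terms of the identity
\[
\prod_{i=1}^n\prod_{j=1}^{\ell}(1+x_iy_j)=\sum_{\la\subseteq n\times\ell}s_\la(x)\,s_{\la^\tr}(y),
\]
as explained by Danilov and Koshevoy \cite{DK} and by van Leeuwen \cite{vL}.

\medskip

The main result of Gerber and Lecouvey in \cite{GL} extends this picture to infinite matrices.
For the affine Fock space $\hF(s)$, and for the set $B_\infty(s)$ of products of $\ell$ columns
of type $X_\infty=A_{+\infty}$, $B_\infty$, $C_\infty$ or $D_\infty$, it reads
\[
\hF(s)\simeq\bigoplus_{\bs\in\cD(s)}\hB(\bs)\times\cY\times\dhB(\bs^\star)
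\qquad\text{and}\qquad
B_\infty(s)\simeq\bigoplus_{\la\vdash s,\ \la_1\leq\ell}B_\infty(\la)\times\dB(\la^\tr).
\]
The first is a crystal of type $A^{(1)}_{n-1}\times A_\infty\times A^{(1)}_{\ell-1}$, in which
$\cY$ is Young's lattice. The second has type $X_\infty\times A_{\ell-1}$.
We write $\times$ to stress that each family of operators acts on its own factor.
Further types are obtained by folding the factors.

The affine decomposition is the deepest of these, and \cite{GL} takes its two ingredients from
Gerber's paper \cite{Ge1}.
There, the commutation of the two affine crystals is derived from Uglov's commuting actions of quantum groups
on semi-infinite $q$-wedges \cite{Ug}.
The doubly highest weight vertices are then studied by combining the Jacon--Lecouvey
theorem on totally periodic symbols \cite{JL} with a detailed analysis of level-rank duality.
The decomposition of $B_\infty(s)$ rests on the jeu de taquin and on Lecouvey's theory of
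infinite rank crystals \cite{Le}.

\medskip

The purpose of this paper is to prove the same decompositions without any of these results.
We only quote the standard theory of crystals of finite type, and the theorem of Jimbo, Misra, Miwa and Okado
\cite{JMMO} that the signature rule on $\hF(s)$ defines a Kac--Moody crystal.
Both concern a single crystal structure.

The idea is the following.
Extend a vertex of $\hF(s)$ to a periodic $\Z\times\Z$ matrix.
In each cell, count the entries $1$ to the right and the entries $0$ above.
The vertex is doubly of highest weight exactly when both counts are monotone.
Now follow the $k$-th last $1$ from one row to the next.
The number of entries $0$ above it cannot increase, and it is periodic, so it is constant.
These constants are the parts of the partition in $\cY$.
The whole matrix is then recovered by sliding one shape along the boundary of this partition.

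Several of the objects that we use are known.
Cylindric shapes come from \cite{GK,Po}, and periodic matrices were used for level zero
crystals by Kwon and Lee \cite{KL}.
Our strips of entries $1$ are the periods of \cite{JL}.
The parametrisation of doubly highest weight vertices by translated periods is due to Gerber \cite{Ge1},
who also related highest weight vertices to cylindricity \cite{Ge3}.
Tingley \cite{Ti} had earlier split off a factor $\cY$ from cylindric plane partitions,
and Losev \cite{Lo} found the $A_\infty$-crystal independently.
Our contribution is the proof, above all that of Proposition~\ref{sources}.
The results of \cite{GL} on keys, charge and Pitman transforms are separate matters and are not discussed.

\medskip

Section~\ref{finite} contains two general lemmas and, as a warm-up, the finite case.
Section~\ref{affine} proves the tricrystal decomposition (Theorem~\ref{main}).
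Section~\ref{infinite} treats $B_\infty(s)$ (Theorem~\ref{thm_inf}), and
Section~\ref{fixed} records the consequence for folded crystals.

\section{Finite type $A$ duality}\label{finite}

Throughout, $n,\ell\geq2$.
The cell $(x,y)$ of a matrix lies in row $x$ and column $y$.
Rows are numbered downwards and columns from left to right.

\subsection{Crystal structures}\label{rules}

The \emph{signature} of a finite word in $+$ and $-$ is the word $-^{\varepsilon}+^{\varphi}$
that remains when factors $+-$ are cancelled repeatedly, in any order.
The operator $f$ reverses the leftmost surviving $+$, and $e$ reverses the rightmost surviving $-$.
The result is $0$ if there is no such sign, and all operators send $0$ to $0$.

\begin{defi}\label{def_words}
Let $M$ be a binary matrix.
\begin{enumerate}
\item The \emph{vertical word} $\mathrm{w}_i(M)$ is read in rows $i,i+1$ from right to left, writing
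$+$ for $\left[\begin{smallmatrix}1\\0\end{smallmatrix}\right]$ and
$-$ for $\left[\begin{smallmatrix}0\\1\end{smallmatrix}\right]$.
\item The \emph{horizontal word} $\dot{\mathrm{w}}_j(M)$ is read in columns $j,j+1$ from top to bottom, writing
$+$ for $[1\ 0]$ and $-$ for $[0\ 1]$.
\end{enumerate}
Pairs of equal entries are skipped, and reversing a sign means exchanging its two entries.
This defines the \emph{vertical operators} $e_i,f_i$ and the \emph{horizontal operators} $\de_j,\df_j$.
\end{defi}

These are the operators of \cite[Section 2]{GL}, where a product of columns
$c_\ell\otimes\cdots\otimes c_1$ is encoded by setting $M(x,y)=1$ if and only if $x\in c_y$.
As we let both families act on the same matrix, we omit the symbol for the duality.
We write $f_{\ui}$ and $\df_{\uj}$ for products of lowering operators.

A \emph{source} is a vertex killed by all raising operators of a family, and a
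\emph{double source} is a source for both families.
To recognise these, set
\[
r(x,y)=\#\{y'\geq y\mid M(x,y')=1\}\qquad\text{and}\qquad u(x,y)=\#\{x'\leq x\mid M(x',y)=0\}.
\]
A word is killed by $e$ if and only if none of its prefixes has more signs $-$ than $+$.
Hence $M$ is a double source if and only if
\begin{equation}\label{mono}
r(x+1,y)\leq r(x,y)\qquad\text{and}\qquad u(x,y)\leq u(x,y+1)
\end{equation}
whenever these cells exist.

\subsection{Commuting crystals}

We say that two families of crystal operators \emph{commute} if each operator of either family
commutes with those of the other and, when it does not vanish, preserves their signatures.

A \emph{tile} is a binary matrix of size $2\times2$, $2\times1$ or $1\times2$.
Tiles with two rows have a vertical word, and tiles with two columns have a horizontal word.

\begin{lem}\label{tiles}
Consider a collection of tiles, of which only finitely many have a nonempty word.
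Define $e,f$ by concatenating the vertical words in some fixed order, and $\de,\df$ by
concatenating the horizontal words in some fixed, possibly different, order.
Then $\{e,f\}$ and $\{\de,\df\}$ commute.
\end{lem}

\begin{proof}
Suppose first that there is one tile. We may assume that it is a square.
If its entries are all equal, all operators vanish.
If exactly one entry differs from the others, then the vertical word depends only on its row
and the horizontal word only on its column, and the two families move it independently.
The six other squares form the two strings
\[
\sq1100\xrightarrow{\ f\ }\sq1001\xrightarrow{\ f\ }\sq0011
\qquad\text{and}\qquad
\sq1010\xrightarrow{\ \df\ }\sq0110\xrightarrow{\ \df\ }\sq0101 .
\]
The horizontal signature is empty along the first, and the vertical signature is empty along the second.
This settles the case of one tile.

In general, cancel signs inside each tile first.
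We see that $e$ or $f$ acts by applying to one tile the corresponding operator of that tile.
The vertical signatures of the tiles determine which tile is selected, if any, and they determine the total
vertical signature. The same holds for $\de,\df$ with horizontal signatures.
So an operator of one family changes neither the signature of the other family nor the tiles that it selects.
Two operators which select different tiles clearly commute, and we have dealt with the case where they select the same tile.
\end{proof}

The next lemma is the usual formal step from commutation to decomposition.

\begin{lem}\label{product}
Let $F$ carry commuting vertical and horizontal crystals, all of whose components are highest weight crystals.
Denote by $B(b)$ and $\dB(b)$ the vertical and horizontal components of $b\in F$. Then
\[
F\simeq\bigoplus_{b_0\text{ double source}}B(b_0)\times\dB(b_0),
\qquad f_{\ui}\df_{\uj}\,b_0\longmapsto(f_{\ui}\,b_0,\ \df_{\uj}\,b_0).
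\]
\end{lem}

\begin{proof}
Let $P(b)$ be the source of $\dB(b)$ and $Q(b)$ the source of $B(b)$.
A vertical operator either kills $\dB(b)$ or maps it isomorphically onto a horizontal component.
So it commutes with $P$, and it does not change $Q$. The symmetric statement holds for horizontal operators.
Thus $(P,Q)$ intertwines all operators and sends $f_{\ui}\df_{\uj}b_0$ to $(f_{\ui}b_0,\df_{\uj}b_0)$.
Every $b$ has this form, with $b_0=P(Q(b))$, so $(P,Q)$ maps $F$ onto the direct sum.
Finally, suppose that $P(b)=f_{\ui}b_0$.
Undoing $f_{\ui}$ from $b$ leads to a vertex with the vertical signatures of $b_0$, which must be $Q(b)$.
Hence $b=f_{\ui}Q(b)$, and $(P,Q)$ is injective.
\end{proof}

\subsection{Bicrystal structure}

Let $F(s)$ be the set of $n\times\ell$ binary matrices with $s$ entries $1$.
Each rule of Definition~\ref{def_words} is the tensor product rule for columns of type $A$
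\cite[Section 4.4 and Chapter 7]{HK}.
So the vertical and horizontal components are highest weight crystals, denoted by $B(\la)$ and $\dB(\mu)$.
Let $b_\la$ be the matrix whose entries $1$ form the Young diagram of $\la$.

\begin{thm}\label{thm_fin}
The two crystals on $F(s)$ commute, the double sources are the matrices $b_\la$, and
\[
F(s)\simeq\bigoplus_{\la\vdash s,\ \la\subseteq n\times\ell}B(\la)\times\dB(\la^\tr).
\]
\end{thm}

\begin{proof}
Rows $i,i+1$ and columns $j,j+1$ meet in a square.
Cut the rest of these rows and columns into dominoes and apply Lemma~\ref{tiles}. This gives the commutation.

The words of $b_\la$ contain no sign $-$, so it is a double source.
Conversely, assume \eqref{mono}.
If $M(x+1,y)=1$, then $r(x,y)\geq1$, so $M(x,y')=1$ for some $y'\geq y$, and
$u(x+1,y)=u(x,y)\leq u(x,y')$.
By induction on the row, $u$ vanishes at every entry $1$.
So the entries $1$ of each column are at its top, and their number weakly decreases with $y$ by \eqref{mono}.
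Thus $M=b_\la$, with row sums $\la$ and column sums $\la^\tr$. Now use Lemma~\ref{product}.
\end{proof}

\section{Affine type $A$ duality}\label{affine}

\subsection{Periodic matrices}

An \emph{infinite column} is a set $c\subset\Z$ that contains all sufficiently small integers
and no sufficiently large one. Its \emph{charge} is
$s(c)=\#(c\cap\Z_{>0})-\#(\Z_{\leq0}\setminus c)$.
For large $k$, the $k$-th largest element of $c$ is $s(c)+1-k$, and the $k$-th smallest integer outside $c$ is $s(c)+k$.
For $s\in\Z$, the \emph{affine Fock space} $\hF(s)$ is the set of products $c_\ell\otimes\cdots\otimes c_1$
of infinite columns whose charges add up to $s$.

Encode such a product by a $\Z\times\ell$ binary matrix as before, and extend it to $\Z\times\Z$ by the rule
\[
M(x,y+\ell)=M(x+n,y).
\]
So $M$ is a function on the cylinder $\Z^2/\Z(n,-\ell)$. We call \emph{periodic} anything that is
invariant under translation by $(n,-\ell)$.
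Every row and every column of $M$ encodes an infinite column, and so has a charge.
Since $M(i,j+k\ell)=M(i+kn,j)$, reading rows $1,\dots,n$ in place of columns $1,\dots,\ell$
transposes each $n\times\ell$ block. This is the duality $\star$ of \cite[Section 3.4]{GL}.

\subsection{Affine crystal structures}

The words of Definition~\ref{def_words} are finite, and depend only on $i$ modulo $n$ and $j$ modulo $\ell$.
Performing each exchange periodically, we obtain operators $e_i,f_i$ for $i\in\Z/n\Z$ and
$\de_j,\df_j$ for $j\in\Z/\ell\Z$ on $\hF(s)$.
They are those of \cite[Section 3.3]{GL}.
Indeed, $\mathrm{w}_i$ records the entries $i+kn$ and $i+kn+1$ of $c_\ell,\dots,c_1$ for decreasing $k$,
while $\dot{\mathrm{w}}_j$ records the entries $j+k\ell$ and $j+k\ell+1$ of rows $1,\dots,n$ for increasing $k$.

Weights are taken modulo the null root. We quote the following classical result
\cite[Theorems 3.7 and 3.8]{JMMO}, see also \cite[Chapter 6]{GJ}.

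\begin{thm}[Jimbo, Misra, Miwa, Okado]\label{jmmo}
Every vertical component of $\hF(s)$ is the crystal of an irreducible integrable highest weight module
of type $A^{(1)}_{n-1}$. Its highest weight is $\sum_i\varphi_i\om_i$, where $+^{\varphi_i}$ is the
signature of $\mathrm{w}_i$ at the source.
\end{thm}

The involution $M^\vee(x,y)=1-M(1-y,1-x)$ exchanges the roles of $n$ and $\ell$, and satisfies
$\mathrm{w}_{-j}(M^\vee)=\dot{\mathrm{w}}_j(M)$.
So the theorem also holds for horizontal components, in type $A^{(1)}_{\ell-1}$.

\begin{prop}\label{commute}
The vertical and horizontal crystals on $\hF(s)$ commute.
\end{prop}

\begin{proof}
As $n,\ell\geq2$, the pair of rows $i,i+1$ embeds in the cylinder, and so does the pair of columns $j,j+1$.
Their images meet in the disjoint squares
\[
\{i,i+1\}\times\{j+k\ell,\,j+k\ell+1\}\ \equiv\ \{i+kn,\,i+kn+1\}\times\{j,j+1\},\qquad k\in\Z.
\]
Cut what remains of these rows and columns into dominoes and apply Lemma~\ref{tiles}.
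\end{proof}

\subsection{Sliding a cylindric shape}

For $M\in\hF(s)$ and $k\geq1$, let $V_k$ consist of the $k$-th entry $1$ from the right in each row,
and let $H_k$ consist of the $k$-th entry $0$ from the top in each column.
We call these sets of cells the \emph{strips} of $M$. They are periodic and partition $\Z^2$.
The functions $r$ and $u$ are finite and periodic, and the criterion \eqref{mono} for double sources becomes
\begin{equation}\label{mono2}
\text{each $V_k$ moves weakly left as $x$ grows, and each $H_k$ moves weakly up as $y$ grows.}
\end{equation}

A \emph{cylindric shape} is a periodic subset $\Lambda$ of $\Z^2$, other than $\emptyset$ and $\Z^2$,
which is stable under steps up and steps left.
By periodicity, $\Lambda$ and its complement meet every row and every column. Therefore
\[
\Lambda=\{(x,y)\mid x\leq s_y\}=\{(x,y)\mid y\leq\ds_x\}
\]
for weakly decreasing sequences of integers with $s_{y+\ell}=s_y-n$ and $\ds_{x+n}=\ds_x-\ell$.
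So the cylindric shapes $\Lambda=\Lambda_\bs$ with $s_1+\cdots+s_\ell=s$ are indexed by
\[
\cD(s)=\{\bs=(s_1,\dots,s_\ell)\in\Z^\ell\mid s_\ell\leq\cdots\leq s_1\leq s_\ell+n,\ \ s_1+\cdots+s_\ell=s\}.
\]
We set $\bs^\star=(\ds_1,\dots,\ds_n)$, and we let $b_\bs$ be the indicator function of $\Lambda_\bs$.

The \emph{boundary} of a partition $\ka$ is the doubly infinite lattice path whose steps right and down are respectively
\[
(\ka_k,-k)\to(\ka_k,1-k)\qquad\text{and}\qquad(k-1,-\ka_k^\tr)\to(k,-\ka_k^\tr),\qquad k\geq1.
\]
It arrives from the left along row $0$ and leaves downwards along column $0$.
As $p$ runs along it, the translates $\Lambda_\bs+p$ increase from $\emptyset$ to $\Z^2$.
A step right sweeps one new cell in each row, and a step down sweeps one new cell in each column.

\begin{defi}\label{def_slide}
The matrix $b_{\bs,\ka}$ is obtained by sliding $\Lambda_\bs$ along the boundary of $\ka$,
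writing $1$ in the cells swept by steps right and $0$ in the cells swept by steps down.
\end{defi}

Rows are swept from left to right and columns from top to bottom. So the strips of $b_{\bs,\ka}$ are
\begin{equation}\label{strips}
V_k=\{(x+\ka_k,\ \ds_x+1-k)\mid x\in\Z\}\qquad\text{and}\qquad
H_k=\{(s_y+k,\ y-\ka_k^\tr)\mid y\in\Z\}.
\end{equation}
Taking $k$ large, we see that row $x$ has charge $\ds_x$ and column $y$ has charge $s_y$.
In particular $b_{\bs,\ka}\in\hF(s)$. Also, $b_{\bs,\emptyset}=b_\bs$.

\begin{exa}
Let $n=2$, $\ell=3$, $\bs=(1,1,0)$ and $\ka=(2,1)$.
Here is a window of $b_{\bs,\ka}$, where $1_k$ marks a cell of $V_k$ and $0_k$ a cell of $H_k$.
\[
\begin{array}{c|c|ccc|ccc}
x\backslash y&0&1&2&3&4&5&6\\\hline
0&1_4&1_3&0_1&0_1&1_2&0_2&1_1\\
1&1_3&0_1&1_2&0_2&0_2&1_1&0_3\\
2&0_1&1_2&0_2&1_1&0_3&0_3&0_4\\
3&0_2&0_2&1_1&0_3&0_4&0_4&0_5
\end{array}
\]
The strips are swept in the order $\dots,V_4,V_3,H_1,V_2,H_2,V_1,H_3,H_4,\dots$
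\end{exa}

\begin{prop}\label{sources}
The map $(\bs,\ka)\mapsto b_{\bs,\ka}$ is a bijection from $\cD(s)\times\cY$ to the set of double sources of $\hF(s)$.
\end{prop}

\begin{proof}
The strips \eqref{strips} satisfy \eqref{mono2}, so $b_{\bs,\ka}$ is a double source.
Its charges determine $\bs$, and then $V_k$ determines $\ka_k$.
It remains to show that any double source $M$ arises in this way.
Consider the function
\[
h=u-r+M:\Z^2\to\Z .
\]

\emph{Step 1: $h$ is constant on each strip.}
On $V_k$ we have $M=1$ and $r=k$.
Let $(x,y)$ and $(x+1,y')$ be consecutive cells of $V_k$. Then $y'\leq y$ by \eqref{mono2}, so \eqref{mono} gives
\[
u(x+1,y')=u(x,y')\leq u(x,y).
\]
Along $V_k$, the function $u$ is thus monotone and periodic, hence constant.
Likewise $M=0$ and $u=k$ on $H_k$. Consecutive cells $(x,y)$ and $(x',y+1)$ of $H_k$ have $x'\leq x$, so
$r(x,y)=r(x,y+1)\leq r(x',y+1)$, and $r$ is constant on $H_k$.

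\emph{Step 2: a step right or down into a different strip increases $h$ strictly.}
If $v'$ is the right neighbour of $v$, then
\[
h(v')-h(v)=\bigl(u(v')-u(v)\bigr)+M(v')\geq0 .
\]
Equality forces $M(v')=0$ and $u(v')=u(v)$.
Then $M(v)=0$ as well, since otherwise $u$ would violate \eqref{mono} in the row above.
So $v$ and $v'$ lie in the same $H_k$.
If $v'$ is the lower neighbour of $v$, then
\[
h(v')-h(v)=\bigl(r(v)-r(v')\bigr)+\bigl(1-M(v)\bigr)\geq0 .
\]
Equality forces $M(v)=1$ and $r(v')=r(v)$.
Then $M(v')=1$ as well, since otherwise $r$ would violate \eqref{mono} in the next column.
So $v$ and $v'$ lie in the same $V_k$.

\emph{Step 3: the sliding.}
List the strips by increasing value of $h$, breaking ties arbitrarily.
Applying Step~2 along a row and along a column gives
\[
\cdots<h(V_2)<h(V_1)\qquad\text{and}\qquad h(H_1)<h(H_2)<\cdots .
\]
These values are integers. So if $\ka_k$ is the number of strips $H_m$ listed before $V_k$, then $\ka$ is a partition.
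Cut the list anywhere. By Step~2, the union $I$ of the strips before the cut is a cylindric shape.
Moving the cut past some $V_k$ lengthens every row of $I$ by one cell, that is, it translates $I$ by $(0,1)$.
Moving it past some $H_k$ translates $I$ by $(1,0)$.
Hence, if $a$ strips $H_k$ precede the cut and $a'$ strips $V_k$ follow it, the shape $I-(a,-a')$
does not depend on the cut. Call it $\Lambda_\bs$.
The points $(a,-a')$ trace the boundary of $\ka$, so $M=b_{\bs,\ka}$.
Comparing charges shows that $\bs\in\cD(s)$.
\end{proof}

\subsection{Triple crystal structure}

We recall how the third crystal is defined.
The first \emph{period} of $c_\ell\otimes\cdots\otimes c_1$ consists of entries $x,x-1,\dots,x-n+1$, where $x$ is the
largest entry. Each is taken in the column of largest possible index, and these indices are required to increase weakly.
The following periods are found by removing the previous ones \cite[Section 3.2]{GL}.

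In a double source, the $k$-th period is the part of $V_k$ in columns $1,\dots,\ell$.
Indeed, by \eqref{mono2} and periodicity, $V_1$ meets these columns in $n$ consecutive rows and moves weakly right as one goes up.
Its cells are the last entries $1$ of their rows, and lower rows have no entry $1$ in these columns.
So we get the first period, and the argument repeats once $V_1$ is removed.

For a partition $\sigma$, the \emph{Heisenberg operator} $a_\sigma:\hF(s)\to\hF(s)$ of \cite{Ge1} is defined by two
requirements, see \cite[Section 3.3]{Ge2}:
\begin{itemize}
\item[(H1)] on a double source, it adds $\sigma_k$ to the entries of the $k$-th period, for all $k$;
\item[(H2)] it commutes with all vertical and horizontal operators.
\end{itemize}
The existence of such a map is part of what we prove.
Call $\overline b$ an \emph{$A_\infty$-source} if it is not in the image of any $a_\sigma$ with $\sigma\neq\emptyset$.
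The $A_\infty$-crystal $\cY$ has an arrow $\ka\overset{k}{\to}\ka'$ when $\ka'/\ka$ is one box of content $k$.
The $A_\infty$-crystal on $\hF(s)$ has the corresponding arrows $a_\ka\overline b\overset{k}{\to}a_{\ka'}\overline b$,
for all $A_\infty$-sources $\overline b$.

For $\bs\in\cD(s)$, let $\hB(\bs)$ and $\dhB(\bs^\star)$ be the vertical and horizontal components of $b_\bs$.
We can now prove the results of \cite[Section 3.6]{GL}, which go back to \cite{Ge1}.

\begin{thm}\label{main}
Let $s\in\Z$.
\begin{enumerate}
\item The operators $a_\sigma$ exist and are unique. Every vertex is $a_\ka\overline b$ for a unique partition $\ka$
and a unique $A_\infty$-source $\overline b$.
\item The crystals of types $A^{(1)}_{n-1}$, $A_\infty$ and $A^{(1)}_{\ell-1}$ on $\hF(s)$ commute pairwise.
Their common sources are the vertices $b_\bs$ with $\bs\in\cD(s)$.
\item The assignment $\df_{\uj}\,a_\ka f_{\ui}\,b_\bs\mapsto(f_{\ui}\,b_\bs,\ \ka,\ \df_{\uj}\,b_\bs)$
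is an isomorphism of tricrystals
\[
\hF(s)\simeq\bigoplus_{\bs\in\cD(s)}\hB(\bs)\times\cY\times\dhB(\bs^\star).
\]
The crystals $\hB(\bs)$ and $\dhB(\bs^\star)$ have respective highest weights
\[
\om_{s_1}+\cdots+\om_{s_\ell}\qquad\text{and}\qquad
(n-s_1+s_\ell)\,\dot\om_0+\sum_{j=1}^{\ell-1}(s_j-s_{j+1})\,\dot\om_j .
\]
\end{enumerate}
\end{thm}

\begin{proof}
In $\mathrm{w}_i$, the number of signs $+$ minus the number of signs $-$ is the difference of the charges of rows $i$ and $i+1$.
For $b_{\bs,\ka}$, it equals
\[
\ds_i-\ds_{i+1}=\#\{y\in\Z\mid s_y=i\}=\#\{1\leq j\leq\ell\mid s_j\equiv i \bmod n\}.
\]
For $\dot{\mathrm{w}}_j$ the corresponding number is $s_j-s_{j+1}$, where $s_0=s_\ell+n$.
So $b_{\bs,\ka}$ has the two weights stated in (3), whatever $\ka$ is.
By Theorem~\ref{jmmo}, its two components are isomorphic to $\hB(\bs)$ and $\dhB(\bs^\star)$.
Lemma~\ref{product}, together with Propositions~\ref{commute} and~\ref{sources}, now gives an isomorphism of bicrystals
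\[
\hF(s)\simeq\bigoplus_{\bs\in\cD(s)}\hB(\bs)\times\cY\times\dhB(\bs^\star),\qquad
f_{\ui}\df_{\uj}\,b_{\bs,\ka}\longmapsto(f_{\ui}\,b_\bs,\ \ka,\ \df_{\uj}\,b_\bs).
\]
By \eqref{strips}, condition (H1) says that $a_\sigma b_{\bs,\ka}=b_{\bs,\ka+\sigma}$, where partitions are added part by part.
So $(P,\ka,Q)\mapsto(P,\ka+\sigma,Q)$ satisfies (H1) and (H2).
No other map does, since every vertex is reached from a double source.
The $A_\infty$-sources are therefore the triples $(P,\emptyset,Q)$, and the $A_\infty$-crystal is that of the middle factor.
Each of the three crystals acts on its own factor, and all the assertions follow.
\end{proof}

\begin{rem}
The commutation includes the colours $i=0$ and $j=0$, which play no special role on the cylinder.
The sources of any two of the crystals can also be read off.
For instance, the common sources of types $A^{(1)}_{n-1}$ and $A_\infty$ form the components $\dhB(\bs^\star)$.
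Rules for computing the $A_\infty$-arrows without returning to a double source are not needed here. They can be found in \cite{Ge2,GN}.
\end{rem}

\section{Bicrystals of infinite rank classical type}\label{infinite}

\subsection{Words of type $X_\infty$}

The crystal $B_\infty(1)$ has the \emph{unbarred} letters $1,2,\dots$, with arrows $i\overset{i}{\to}i+1$.
In type $A_{+\infty}$ there is nothing else.
In the other types there are also letters $\overline1,\overline2,\dots$ with arrows
$\overline{i+1}\overset{i}{\to}\overline i$, and the following arrows of colour $0$, labelled as in \cite{Le}:
\[
B_\infty:\ \overline1\to0\to1,\qquad\quad
C_\infty:\ \overline1\to1,\qquad\quad
D_\infty:\ \overline2\to1,\quad\overline1\to2 .
\]
The letter $0$ of type $B_\infty$ is not counted as unbarred.
Words of length $m$ form the crystal $B_\infty(1)^{\otimes m}$, in which $f_i(w\otimes w')$ is $f_iw\otimes w'$ if
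$\varphi_i(w)>\varepsilon_i(w')$ and $w\otimes f_iw'$ otherwise.
The $i$-th coordinate of the weight of a word is its number of letters $\overline i$ minus its number of letters $i$.
A word is \emph{unbarred} if all its letters are, and \emph{Yamanouchi} if moreover it is killed by all $e_i$ with $i\geq1$.
The Yamanouchi words are the distinguished extremal vertices of \cite{GL}.

For large $N$, the letters of absolute value at most $N$ and the colours below $N$ give the crystal of a tensor
power of the vector representation of type $X_N$ \cite{KN}.
Its unbarred words, with the colours $1,\dots,N-1$, give the same crystal in type $A_{N-1}$.
In these finite crystals, each component has a unique source and a unique \emph{sink} (lowest weight vertex), and
is determined up to isomorphism by the weight of either \cite{HK}.
The following statement comes from \cite{Le}. We give a direct proof.

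\begin{lem}\label{words}
Every component of $B_\infty(1)^{\otimes m}$ contains exactly one Yamanouchi word, and its unbarred words are connected by arrows of colours $i\geq1$.
Two components are isomorphic if and only if their Yamanouchi words have the same weight.
The isomorphism is then unique, and matches these words.
\end{lem}

\begin{proof}
We first show, by induction on $m$, that lowering operators can make any word unbarred.
Write it as $z\otimes w$ with $z$ a letter.
If $f_iw\neq0$, then some power of $f_i$ sends $z\otimes w$ to a word $z'\otimes f_iw$.
So we may assume that $w$ is unbarred and that $z$ is not.
Take $N$ large and apply $f_1,\dots,f_{N-1}$ for as long as possible.
The absolute value of the first letter does not grow.
The rest of the word becomes a sink of type $A_{N-1}$, so its letters exceed $N-m$.
They are then too large to be affected by the colours that lead from the first letter to an unbarred one.
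Applying these colours finishes the induction.

Since $f_0$ kills unbarred words, an unbarred sink of type $A_{N-1}$ is a sink of type $X_N$.
Two unbarred words in the same component lie in the same $X_N$-component for some $N$.
They therefore have the same $A_{N-1}$-sink, and so lie in the same $A_{N-1}$-component.
This proves the first sentence.

Let $w,w'$ be Yamanouchi words of the same weight.
For large $N$, their $A_{N-1}$-components are isomorphic, so the same product $f_{\ui}$ takes them to sinks of equal weight.
Hence their $X_N$-components are isomorphic, by a map sending $w$ to $w'$.
An isomorphism of connected crystals is determined by one value, so these maps are compatible as $N$ grows.
Conversely, an isomorphism preserves unbarred words, as these are the words whose weight has coordinate sum $-m$.
So it matches the Yamanouchi words, and is unique.
\end{proof}

\subsection{Bicrystal structure on products of columns}

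Let $B_\infty(\om_k)$ be the component of $1\otimes\cdots\otimes k$. Its vertices are the columns of height $k$ and type $X_\infty$. Set
\[
B_\infty(s)=\bigoplus_{s_1+\cdots+s_\ell=s}B_\infty(\om_{s_\ell})\otimes\cdots\otimes B_\infty(\om_{s_1}),
\]
where $s_1,\dots,s_\ell\geq0$.
By Lemma~\ref{words}, the unbarred columns are the strictly increasing words.
So the unbarred vertices of $B_\infty(s)$ are binary matrices with $\ell$ columns, and $e_i,f_i$ for $i\geq1$ are their vertical operators.
The component of $b_\la$ is the extremal crystal $B_\infty(\la)$ of tableaux of shape $\la$.

\begin{defi}[{\cite[Sections 4.2 and 4.3]{GL}}]\label{def_dot}
The operator $\de$ (respectively $\df$) maps a component of $B_\infty(\om_p)\otimes B_\infty(\om_q)$ isomorphically onto a component of
$B_\infty(\om_{p-1})\otimes B_\infty(\om_{q+1})$ (respectively $B_\infty(\om_{p+1})\otimes B_\infty(\om_{q-1})$) if this is possible,
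and to $0$ otherwise.
On $B_\infty(s)$, the operators $\de_j,\df_j$ apply $\de,\df$ to the factor $c_{j+1}\otimes c_j$.
\end{defi}

\begin{thm}\label{thm_inf}
These operators are well defined, and make $B_\infty(s)$ into a crystal of type $X_\infty\times A_{\ell-1}$ with
\[
B_\infty(s)\simeq\bigoplus_{\la\vdash s,\ \la_1\leq\ell}B_\infty(\la)\times\dB(\la^\tr).
\]
Its $A_{\ell-1}$-sources are the tableaux, and the Yamanouchi ones among them are the vertices $b_\la$.
\end{thm}

\begin{proof}
As in \cite{GL}, we reduce to unbarred letters.
The Yamanouchi vertices are the vertical sources of $F(s)$, for any $n>s$.
By Theorem~\ref{thm_fin}, those with row sums $\la$ form a single horizontal component $\dB(\la^\tr)$, with source $b_\la$.

For two columns, this component is a string, so it has at most one vertex with given column heights.
By Lemma~\ref{words}, Definition~\ref{def_dot} is therefore unambiguous, and agrees with the horizontal matrix operators
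on Yamanouchi pairs of columns.
Both kinds of operators commute with $e_i,f_i$ for $i\geq1$, so they agree on all unbarred pairs.
Thus $\de_j,\df_j$ extend the horizontal matrix operators. By construction they commute with all $X_\infty$-operators.

For $b\in B_\infty(s)$, let $Q(b)\in\dB(\la^\tr)$ be the Yamanouchi vertex of its component, and let
$P(b)$ be the image of $b$ under the isomorphism from this component to $B_\infty(\la)$.
By Lemma~\ref{words}, $(P,Q)$ is a bijection onto the direct sum.
The $X_\infty$-operators act on $P$ and fix $Q$.
The operators $\de_j,\df_j$ either kill a component or map it isomorphically onto another one.
So they act on $Q$, and they fix $P$ by the uniqueness of isomorphisms.
Finally, $b$ is an $A_{\ell-1}$-source if and only if $Q(b)=b_\la$, that is, $b\in B_\infty(\la)$.
\end{proof}

\section{Fixed points in bicrystals}\label{fixed}

The remaining multicrystals of \cite[Section 5]{GL} come from Dynkin diagram automorphisms.
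Each is generated from suitable vertices $b_\la$ or $b_\bs$ by modified operators, which are monomials such as
$f_if_{n-i}$, $f_i^2$ or $f_if_{i+1}^2f_i$.
If $G$ is a set of monomials in the lowering operators of a highest weight crystal $B$, write $B^G$ for the graph
that $G$ generates from the source.

\begin{cor}
Let $G$ and $\dot G$ be sets of monomials in the operators $f_i$ and $\df_j$ respectively.
\begin{enumerate}
\item In $F(s)$, the graph generated from $b_\la$ by $G$ and $\dot G$ is $B(\la)^G\times\dB(\la^\tr)^{\dot G}$.
\item In $\hF(s)$, the graph generated from $b_\bs$ by $G$, $\dot G$ and the $A_\infty$-arrows is
$\hB(\bs)^G\times\cY\times\dhB(\bs^\star)^{\dot G}$.
\end{enumerate}
Distinct $\la$, or distinct $\bs\in\cD(s)$, give disjoint graphs.
\end{cor}

\begin{proof}
In Theorems~\ref{thm_fin} and~\ref{main}, each family of operators acts on its own factor and preserves each summand.
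\end{proof}

\begin{rem}
For the sets $G$ used in \cite{GL}, the graphs $B^G$ are highest weight crystals of the folded root systems.
This concerns one crystal at a time. It is quoted in \cite{GL} from Naito and Sagaki \cite{NS} and from Kashiwara \cite{Ka},
and we offer no new proof of it.
\end{rem}

\end{document}
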